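\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Specific Heat Exponent of Liquid Helium in Zero Gravity
with a Bound on the Omitted Corrections to Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a revised analysis of the specific heat exponent measured in earth
orbit by Lipa et al. Their value, $\alpha=-0.0127\pm0.0003$, lies eight
standard deviations from current theory, but it comes from a fit that omits
the analytic correction $t^{1-\alpha}$ and all terms beyond second order in
the confluent singularity. We prove that the response of such a fit to an
omitted term is a positive average of a local expression, whatever the
statistical weights, and we calibrate this average from the published fits.
The bias from the third confluent term is found to be an order of magnitude
larger than was estimated, and the analytic correction could by itself shift
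the result by the whole discrepancy. Using a description of the weights that
is tested against nine published quantities, we then remove the leading bias
and bound that of all higher powers at once. We obtain
$\alpha=-0.0125\pm0.0006\,(\text{statistical})\pm0.0005\,(\text{truncation})$.
Under the same limits on the omitted amplitudes, the truncation error of the
original fit is $\pm0.006$. The disagreement with theory remains, at 4.7
standard deviations, or 3.7 after the entire truncation allowance is
subtracted.
\end{abstract}

\maketitle

\section{Introduction}

The lambda transition of helium provides the most demanding experimental test
of the renormalization group (RG) theory of critical phenomena. The best
measurement of its specific heat exponent is that of Lipa, Nissen, Stricker,
Swanson and Chui,\cite{Lipa} made on the space shuttle. When it was published
it fell between the leading predictions. Lattice
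calculations\cite{Campostrini,Hasenbusch25} and the conformal
bootstrap\cite{Chester} have since converged on a different value, as shown
in Table I. The $8\sigma$ conflict\cite{Rychkov} is still regarded as
open,\cite{Dey} and a reanalysis of the experiment has been called
for.\cite{Hasenbusch25}

\begin{table}[b]
\caption{Predicted and observed values of $\alpha$. Predictions for $\nu$
have been converted using $\alpha=2-3\nu$.}
\begin{ruledtabular}
\begin{tabular}{llc}
Method & $\alpha$ & Ref.\\ \hline
Monte Carlo and series & $-0.0151(3)$ & \onlinecite{Campostrini}\\
Conformal bootstrap & $-0.01526(30)$ & \onlinecite{Chester}\\
Monte Carlo & $-0.01515(7)$ & \onlinecite{Hasenbusch25}\\
Flight data, truncated fit & $-0.0127(3)$ & \onlinecite{Lipa}\\
Flight data, remainder bounded & $-0.0125(6)(5)$ & here\\
\end{tabular}
\end{ruledtabular}
\end{table}

The quoted experimental error assumes that the terms left out of the fitting
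function shift $\alpha$ by less than $10^{-4}$. We show that terms of ordinary
size shift it by several times $10^{-3}$, so that the principal fit of
Ref.~\onlinecite{Lipa} cannot by itself establish a conflict with theory. We
then reduce this uncertainty by a factor of ten. To our knowledge the result
is the first value of $\alpha$ from this experiment to carry a bound covering
all the omitted powers.

The limits of the work should be stated at the outset. It contains no new
measurement and no refit of the individual data points. Every number follows
from the published fits by the formulas given below. The result is less
precise than the calculations in Table I, and its statistical error is larger
than the one originally quoted. It also does not identify the cause of the
discrepancy.

The rest of this section describes the published fits and the terms they omit.
Section II derives the response of a fit to those terms, and Sec.~III
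calibrates it. The new value of $\alpha$ is obtained and discussed in Sec.~IV,
and Sec.~V gives our conclusions.

\subsection{Background}

With $t=1-T/T_\lambda$, the data below the transition were fitted\cite{Lipa}
over $5\times10^{-10}<t<t_m$ to
\begin{equation}
F=B+\frac{A}{\alpha}t^{-\alpha}+Dt^{\Delta-\alpha}+Et^{p_3},
\label{fit}
\end{equation}
with $\Delta=0.529$. We use the first three fits in Table II of
Ref.~\onlinecite{Lipa}, reproduced in our Table II. Fits I and III have
$p_3=2\Delta-\alpha$ and differ only in $t_m$. Fit II has $p_3=1$. The few
measurements above the transition are much noisier and have their own free
amplitude, and we neglect their influence on $\alpha$.

\begin{table}[b]
\caption{The fits of Ref.~\onlinecite{Lipa}. In the notation of that paper
$D=a_c^-A/\alpha$, while $E=b_c^-A/\alpha$ in fits I and III and $E=b_c^-$ in
fit II. Amplitudes are in J/mole K.}
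\begin{ruledtabular}
\begin{tabular}{lccccc}
Fit & $t_m$ & $\hat\alpha$ & $A$ & $D$ & $E$\\ \hline
I & $10^{-2}$ & $-0.01264(24)$ & 5.6537 & 7.02 & $-148.1$\\
II & $10^{-2}$ & $-0.01321(25)$ & 5.6950 & 10.91 & $-128.4$\\
III & $3\times10^{-3}$ & $-0.01254(43)$ & 5.6458 & 6.12 & $-136.6$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In Ref.~\onlinecite{Lipa} fits II and III served as qualitative checks of
stability. Kaupu\v{z}s\cite{Kaupuzs} later refitted the data, examining
effective exponents in restricted ranges and functions with non-RG exponents.
It has long been known that a truncated fit returns an effective
exponent.\cite{AharonyAhlers} Our mathematical tools are also classical: Peano
kernels, Chebyshev systems and M\"untz's distance
formula.\cite{Davis,Karlin,Borwein} For a straight-line fit, the
representation of the slope as a positive average of derivatives is given by
Yitzhaki.\cite{Yitzhaki} The contribution here is to obtain such an average
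for the exponent in Eq.~(\ref{fit}), to calibrate it for this experiment, and
to use it to remove the bias.

\subsection{Terms Limiting the Accuracy of the Exponent}

Besides the confluent singularities,\cite{Wegner} the RG theory predicts
analytic corrections arising from the nonlinearity of the scaling
fields.\cite{AharonyFisher} Let the singular free energy be proportional to
$T(t+ut^2+\dots)^{2-\alpha}$. Two temperature derivatives give a specific heat
$(A/\alpha)t^{-\alpha}(1+et+\dots)$ with
\begin{equation}
e=\frac{3-\alpha}{1-\alpha}\,[(2-\alpha)u-1]-1\approx6u-4 .
\label{e}
\end{equation}
A scaling field linear in $T$ gives $e=-4$, and one linear in $1/T$ gives
$e=+2$. There is thus no reason for $e$ to vanish. This term is retained in
precise fits to lattice data.\cite{Hasenbusch09}

We therefore write the true specific heat as $C=F_0+g$, where $F_0$ has the
form of fit I with the true exponent, and
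\begin{equation}
g=c_1t+\frac{Ae}{\alpha}\,(t^{1-\alpha}-t)+\sum_{p>1}g_p(10t)^p .
\label{g}
\end{equation}
The second term is close to $-Ae\,t\ln t$. The sum contains all remaining
powers, whose exponents we need not specify. A smooth error in the temperature
scale produces terms of the same kinds.

Some limit on the amplitudes must be assumed in any analysis. We leave $c_1$,
$D$ and $E$ unrestricted and quote truncation errors for
\begin{equation}
|e|\le10,\qquad M\equiv\sum_p|g_p|\le11.2\ \text{J/mole K}.
\label{allow}
\end{equation}
The first limit covers $|u|\le1$. The second is the value of $M$ for the term
$(A/\alpha)t^{3\Delta-\alpha}$, which is the benchmark adopted in
Ref.~\onlinecite{Lipa}. Our bounds are linear in $|e|$ and $M$, so other
limits are easily substituted.

\section{RESPONSE OF THE FIT}

Let the data be $y_i=C(t_i)+\epsilon_i$, with independent errors of variance
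$1/w_i$, and let $F$ be the best fit, with exponent $\hat\alpha$. Put
$x=\ln t$, $p_0=0$, $p_1=-\hat\alpha$, $p_2=p_1+\Delta$ and
\begin{equation}
Q(p)=\prod_{j=0}^{3}(p-p_j),\qquad L=Q(d/dx).
\end{equation}
Then $Lt^p=Q(p)t^p$, $L(xt^{p_j})=Q'(p_j)t^{p_j}$ and $LF=0$.

The derivatives of $F$ with respect to its parameters span a space $V$, with a
basis formed by the four powers $t^{p_j}$ and $\psi=\partial F/\partial\alpha$.
For fits I and III
\begin{equation}
L\psi=\Delta^2\left(2At^{p_1}+p_2Dt^{p_2}-2p_3Et^{p_3}\right),
\label{Lpsi}
\end{equation}
and for fit II
$L\psi=\Delta[(1-p_1)At^{p_1}+p_2(1-p_2)Dt^{p_2}]$. With the signs in Table II,
$L\psi>0$ in every case.

It follows that a nonzero $f\in V$ has at most four zeros. If it had five,
Rolle's theorem applied to each factor of $L$ would give a zero of $Lf$, so
the coefficient of $\psi$ would vanish. But a nonzero sum of four powers has
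at most three positive zeros.

Define $\varphi\in V$ by requiring that $\sum_iw_i\varphi(t_i)f(t_i)$ equal
the coefficient of $\psi$ in $f$, for every $f\in V$. Set
\begin{equation}
\ell_i=w_i\varphi(t_i),\qquad b[g]=\sum_i\ell_i\,g(t_i).
\end{equation}
The normal equations and $b[F]=0$ give $\sum\ell_iy_i=0$. To first order in
$\hat\alpha-\alpha$ we have $b[F_0]=\alpha-\hat\alpha$, and hence
\begin{equation}
\hat\alpha-\alpha=b[g]+\sum_i\ell_i\epsilon_i .
\label{resp}
\end{equation}
The last term has the variance $\sigma_\alpha^2$ reported by the fit, and
$b[g]$ is the bias. The linearization changes a bias by a relative amount of
order $(\hat\alpha-\alpha)\ln t$, about 2\% here.

Our analysis rests on the following result. \emph{For any temperatures and any
positive weights there is a function $K\ge0$, vanishing outside the range of
the data, such that for every smooth $g$}
\begin{equation}
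b[g]=\int K(x)\,Lg(x)\,dx .
\label{kernel}
\end{equation}

To prove this, let $\Gamma(x)=\sum_je^{p_jx}/Q'(p_j)$ for $x\ge0$ and
$\Gamma=0$ otherwise, so that $L\Gamma=\delta$. On the range of the data, $g$
differs from $\int\Gamma(x-z)Lg(z)\,dz$, taken over that range, by a
combination of the $t^{p_j}$. Since $b$ annihilates these powers,
Eq.~(\ref{kernel}) holds with
\[
K(z)=\sum_i\ell_i\Gamma(x_i-z).
\]
This function vanishes above the largest $x_i$. It also vanishes below the
smallest, where $\Gamma(x_i-z)$ is itself a combination of the $t_i^{p_j}$.
Moreover
\[
\prod_{j=0}^3\left(\frac{d}{dz}+p_j\right)K=\sum_i\ell_i\,\delta(z-x_i).
\]
Suppose a function $f$ of bounded support has $n$ changes of sign. Then
$e^{pz}f$ starts and ends at zero, so its derivative has at least $n+1$, and
so does $(d/dz+p)f$. If $K$ changed sign, the sequence $\ell_i$ would
therefore change sign at least five times. This is impossible because
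$\varphi$ has at most four zeros. Finally $\int KL\psi\,dx=b[\psi]=1$ shows
that $K\ge0$, which completes the proof.

Now choose $Z$ so that $\rho=ZKt^{p_1}$ is a probability density in $x$, and
let $m(q)=\int\rho\,t^q\,dx$. Then
\begin{equation}
b[t^p]=Q(p)\,m(p-p_1)/Z .
\label{power}
\end{equation}
Positivity and Jensen's inequality give, for $0<q<q'$,
\begin{equation}
m(q)^{q'/q}\le m(q')\le m(q)\,t_m^{\,q'-q}.
\label{jensen}
\end{equation}
The constant $Z$ is the mean of $t^{-p_1}L\psi$ under $\rho$. With the moments
found below, Eq.~(\ref{jensen}) limits the contribution of $D$ and $E$ to
1.5\%. We therefore use $Z=2A\Delta^2=3.164$ for fits I and III, and
$Z=A\Delta(1-p_1)=2.973$ for fit II.

\section{CALIBRATION}

\subsection{Bounds from the Two Fitting Functions}

Fits I and II use the same data, so their difference measures a moment of
$\rho$. Apply Eq.~(\ref{resp}) to fit I, regarding the data as the curve of
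fit II plus its residuals. Then $g=E_{\rm II}t$. The residuals are orthogonal
to the fitting space of II, which nearly coincides with that of I. Their
contribution is estimated in Sec.~III\,B to be about 1\% of the shift, and we
drop it. This is the only point at which the weights enter the present
subsection. We obtain
\begin{equation}
\hat\alpha_{\rm I}-\hat\alpha_{\rm II}
=E_{\rm II}\,Q_{\rm I}(1)\,m_{\rm I}(1-p_1)/Z_{\rm I}.
\end{equation}
The left side is $5.7\times10^{-4}$ and $Q_{\rm I}(1)=-0.03197$. The fits can
also be interchanged, with $Q_{\rm II}(1.0706)=0.04226$. The results are
\begin{equation}
m_{\rm I}(0.987)=4.4\times10^{-4},\quad m_{\rm II}(1.057)=2.7\times10^{-4},
\label{moments}
\end{equation}
with a rounding error of 2\%.

Consider first $g=c(A/\alpha)t^{3\Delta-\alpha}$ in fit I. Equation
(\ref{power}) gives
\[
b=3\Delta(3\Delta+p_1)\,c\,m(3\Delta)/\alpha=-201\,c\,m(3\Delta).
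\]
Using Eq.~(\ref{jensen}) with $m(0.987)\ge4.3\times10^{-4}$ we find
\begin{equation}
|b|\ge7.8\times10^{-4}\,|c| .
\end{equation}
For $c=1$ the estimate in Ref.~\onlinecite{Lipa} was $8\times10^{-5}$. That
estimate is therefore incompatible with the fits published in the same paper.

Consider next the analytic correction. This is simplest in fit II, which
absorbs all terms linear in $t$. Equation (\ref{power}) gives
\[
b=-e\,\frac{(1+p_1)(1-\Delta)}{\Delta(1-p_1)}\,m_{\rm II}(1)
=-0.914\,e\,m_{\rm II}(1),
\]
and Eq.~(\ref{jensen}) confines $m_{\rm II}(1)$ between $3.5\times10^{-4}$ and
$4.2\times10^{-4}$. With no other omitted terms,
\begin{equation}
\alpha=-0.01321+ke,\qquad 3.2\le10^4k\le3.9 .
\label{ke}
\end{equation}
The two simple choices of scaling field below Eq.~(\ref{e}) thus give exponents
that differ by 0.002. A value of $e$ between $-5$ and $-6$ would give exact
agreement with theory. To decide whether this explains the discrepancy we need
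the dependence of the bias on $t_m$.

\subsection{Distribution of the Weights}

The precision of the measurements decreases toward the transition. We
represent this by a power law, replacing the weighted sum by
\begin{equation}
\langle f,f'\rangle=W\int_0^{t_m}f(t)f'(t)\,t^{\gamma-1}dt
\label{model}
\end{equation}
for any two functions $f$ and $f'$. This approximation is tested below, and
the effect of departures from it is bounded in Sec.~IV\,C. We also keep only
the leading part of $\psi$, which is $(A/p_1)xt^{p_1}$ up to a multiple of
$t^{p_1}$.

Define $R(p)=(p-p_1)Q(p)$ and
\[
\Pi(p)=(p+\gamma)(p+p_1+\gamma)^2(p+p_2+\gamma)(p+p_3+\gamma).
\]
When $t^p$ is fitted, each coefficient is the inner product of $t^p$ with a
fixed member of $V$. It therefore equals $t_m^p/\Pi(p)$ times a polynomial of
degree at most four. The polynomial is fixed by the requirement that members
of $V$ are reproduced exactly. For the exponent it must vanish at the four
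$p_j$, and $m(0)=1$ then gives
\begin{equation}
m(q)=t_m^{\,q}\,\Pi(p_1)/\Pi(p_1+q).
\label{mq}
\end{equation}
In the same way the coefficient of $t^{p_k}$, for $k=2,3$, is
\begin{equation}
t_m^{\,p-p_k}\frac{R(p)\,\Pi(p_k)}{(p-p_k)R'(p_k)\,\Pi(p)} .
\label{coef}
\end{equation}
The coefficient of $t^{p_1}$ equals one and is stationary at $p=p_1$, which
gives
\begin{equation}
\delta\ln A=\left[m'(0)-\frac{1}{p-p_1}-\frac{3}{2\Delta}\right]\delta\alpha .
\end{equation}

M\"untz's formula\cite{Borwein} states that the distance of $t^p$ from the
span of powers $t^{q_j}$ is
$\|t^p\|\prod_j|p-q_j|/(p+q_j+\gamma)$. Thus the part of $t^p$ orthogonal to
$V$ has norm
\begin{equation}
\|(t^p)_\perp\|=\sqrt{\frac{W}{2p+\gamma}}\;t_m^{\,p+\gamma/2}\,
\frac{|R(p)|}{\Pi(p)} .
\label{dist}
\end{equation}
The standard error of a coefficient is the reciprocal of the distance of its
basis function from the span of the others. Hence
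\begin{align}
\sigma_\alpha&=\frac{\Pi(p_1)\,t_m^{-p_1-\gamma/2}}{Z\sqrt{W(2p_1+\gamma)}},
\label{sig}\\
\sigma_k&=\frac{\Pi(p_k)\,t_m^{-p_k-\gamma/2}}{|R'(p_k)|\sqrt{W(2p_k+\gamma)}},
\end{align}
where $k=2$ and 3 refer to $D$ and $E$. Their correlations with $\hat\alpha$
are $(-1)^{k+1}\sqrt{(2p_1+\gamma)(2p_k+\gamma)}/(p_1+p_k+\gamma)$. The errors
of $a_c^-$ and $b_c^-$ follow by propagation, with
$\delta\ln A\approx-11\,\delta\alpha$ for statistical fluctuations, as the
errors of fit I indicate.

The first of Eqs.~(\ref{moments}) fixes $\gamma=0.87$, for which
$\Pi(p_1)=1.968$ and $\Pi(1)=47.00$. The value of $\sigma_\alpha$ in fit I
fixes $W$. Table III compares nine further quantities with their published
values. The three amplitude entries agree to 2\%, five of the errors agree to
10\%, and the last is low by 16\%. In particular the growth of the errors from
fit I to fit III is reproduced, which tests the dependence on $t_m$.

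\begin{table}
\caption{Tests of Eq.~(\ref{model}). None of these quantities was used to fix
$\gamma$ or $W$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Quantity & Predicted & Ref.~\onlinecite{Lipa}\\ \hline
$\ln(A_{\rm I}/A_{\rm II})$ & $-0.0074$ & $-0.0073$\\
$D_{\rm I}-D_{\rm II}$ & $-3.95$ & $-3.89$\\
$E_{\rm I}$, given $E_{\rm II}$ & $-147.5$ & $-148.1$\\
$\sigma_\alpha$, fit III & 0.00041 & 0.00043\\
$\sigma(a_c^-)$, fit I & 0.0014 & 0.0015\\
$\sigma(a_c^-)$, fit III & 0.0041 & 0.0043\\
$\sigma(b_c^-)$, fit I & 0.010 & 0.011\\
$\sigma(b_c^-)$, fit III & 0.040 & 0.044\\
$\sigma(E)$, fit II & 2.1 & 2.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

The distance formula also gives the sine of the angle between the fitting
spaces of I and II as $(p_3-1)/(p_3+1+\gamma)=0.024$. The residual term
dropped in Sec.~III\,A is therefore of order
$0.024\,\sigma_\alpha=6\times10^{-6}$.

\section{DATA ANALYSIS}

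\subsection{Removal of the Leading Bias}

By Eq.~(\ref{mq}), the bias from $t^p$ in fit III is $0.3^{\,p-p_1}$ times
that in fit I. With $r=0.3^{1-p_1}=0.3046$, the combination
\begin{equation}
\alpha^*=\hat\alpha_{\rm I}
+\frac{\hat\alpha_{\rm III}-\hat\alpha_{\rm I}}{1-r}
\label{star}
\end{equation}
is therefore unaffected by $c_1$, and almost unaffected by $e$.

The data of fit III are a subset of those of fit I. The covariance of the two
exponents is $\sum_i\ell_i^{\rm III}\varphi_{\rm I}(t_i)$. This is the
coefficient of $\psi$ in $\varphi_{\rm I}$, which equals $\sigma_{\rm I}^2$.
The two terms in Eq.~(\ref{star}) are thus uncorrelated, as is usual for
nested estimates,\cite{Hausman} and
\begin{equation}
\sigma_*^2=\sigma_{\rm I}^2
+\frac{\sigma_{\rm III}^2-\sigma_{\rm I}^2}{(1-r)^2}.
\label{var}
\end{equation}
The entries of Table II give
\begin{equation}
\alpha^*=-0.01250\pm0.00057 .
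\end{equation}

Little is lost by working from the published fits. By the distance formula, a
refit of the individual points with one more free term near $p=1$ would have
an error $\sigma_{\rm I}(1+p_1+\gamma)/(1-p_1)=0.00046$.

\subsection{Remaining Truncation Error}

From Eqs.~(\ref{power}) and (\ref{mq}), the term $(10t)^p$ biases fit I by
$h_{\rm I}(p)=0.659\times10^{-p}Q(p)/\Pi(p)$. It biases $\alpha^*$ by $-h(p)$,
where
\begin{equation}
h(p)=\frac{r}{1-r}\,(1-0.3^{\,p-1})\,h_{\rm I}(p).
\end{equation}
Values are listed in Table IV. We now show that $|h|<3.8\times10^{-5}$ for all
$p\ge1$.

\begin{table}
\caption{Bias per unit amplitude of the term $(10t)^p$, in units of
$10^{-5}$ mole K/J.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$p$ & 1.2 & 1.6 & 1.7 & 1.8 & 1.9 & 2 & 3\\ \hline
$h_{\rm I}$ & 6.9 & 14.5 & 14.2 & 13.4 & 12.3 & 11.1 & 2.2\\
$h$ & 0.64 & 3.27 & 3.53 & 3.62 & 3.56 & 3.40 & 0.88\\
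\end{tabular}
\end{ruledtabular}
\end{table}

For $1\le p\le p_3$ we have $|Q|\le0.032$, $\Pi\ge47$ and
$1-0.3^{\,p-1}\le0.082$, so $|h|<2\times10^{-6}$. For $p_3<p\le7$, $h$ is
positive and
\[
(\ln h)''\le-4/p^2+5/(p+\gamma)^2<0 .
\]
Table IV then places the maximum between 1.7 and 1.9, and concavity bounds it
by $h(1.8)^2/h(1.7)<3.8\times10^{-5}$. For $p>7$, $h$ decreases, because
$(\ln h)'<4/(p-p_3)+0.001-\ln10<0$. This establishes the bound. A nearly
degenerate pair such as $t^2$ and $t^{2-\alpha}$ can be entered in $M$ as
$(10t)^2$ and $(10t)^2\ln(10t)$, since $|h'(2)|=2.1\times10^{-5}$ is also
within the bound.

The analytic correction contains $(10t)^{1+p_1}$ with amplitude $-43.4\,e$,
and $h(1+p_1)=-2.4\times10^{-7}$. The total bias of $\alpha^*$ therefore obeys
\begin{equation}
|b^*|\le1.1\times10^{-5}\,|e|+3.8\times10^{-5}\,M ,
\label{bound}
\end{equation}
with $M$ in J/mole K. For fit I the corresponding coefficients are
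$4.2\times10^{-4}$ and $1.45\times10^{-4}$, and there is a further
contribution from $c_1$. With the limits (\ref{allow}), the truncation error
falls from $5.8\times10^{-3}$ for fit I to $5.4\times10^{-4}$ for $\alpha^*$.
Our result is
\begin{equation}
\alpha=-0.0125\pm0.0006\,(\text{stat.})\pm0.0005\,(\text{trunc.}).
\label{result}
\end{equation}

\subsection{Sensitivity to the Weights}

The moment $m_{\rm I}$ was measured in Sec.~III\,A, so an error in
Eq.~(\ref{model}) affects $r$ only through fit III. Suppose that, for some $W$,
the actual weighted sum of squares in that fit lies between $(1-\eta)\|f\|^2$
and $(1+\eta)\|f\|^2$ for all $f$ in the span of $V$ and $g=t^p$. The two inner
products of any $f$ and $f'$ in this span then differ by at most
$\eta\|f\|\|f'\|$.

Let $v\in V$ be the actual least squares fit to $g_\perp$. The actual inner
product of $g_\perp-v$ with $v$ vanishes, while that of Eq.~(\ref{model}) is
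$-\|v\|^2$. Hence
\[
\|v\|^2\le\eta\,\|v\|\left(\|g_\perp\|^2+\|v\|^2\right)^{1/2}.
\]
The bias changes by at most $\sigma_\alpha\|v\|$, so Eqs.~(\ref{dist}) and
(\ref{sig}) give
\begin{equation}
\frac{|\delta b|}{|b|}\le\frac{\eta}{\sqrt{1-\eta^2}}\,
\frac{p-p_1}{\sqrt{(2p_1+\gamma)(2p+\gamma)}} .
\end{equation}

Take $\eta=1/2$, which allows the weights to vary by a factor of three
relative to the power law. At $p=1$ the right side is 0.36, so $r$ is at most
0.41. Using this value in Eqs.~(\ref{star}) and (\ref{var}) gives
$\alpha^*=-0.01247\pm0.00065$. The result is little changed.

\subsection{Comparison with Theory}

Our value differs from the best prediction\cite{Hasenbusch25} by 0.00266, or
$4.7\sigma$. With $r=0.41$ the figure is $4.1\sigma$. Subtracting the whole
truncation allowance from the main result leaves $3.7\sigma$. These figures
take the published statistical errors at face value. Two thermometers read
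each heat pulse, and if their errors were fully correlated but treated as
independent, $4.7\sigma$ would become $3.3\sigma$.

The explanation suggested by Eq.~(\ref{ke}) therefore fails. Inserting
$\alpha^*$ there gives $e\approx2\pm1.5$, far from the required value. By
Eq.~(\ref{bound}), agreement even at the $2\sigma$ level needs
$|e|\gtrsim100$ or $M\gtrsim37$ J/mole K, with the other quantity held at its
limit. The latter is about the entire specific heat at the outer edge of the
measurements.

The analysis also indicates what kind of distortion could be responsible. If
the predicted exponent is correct, the biases of fits III and I are in the
ratio $1.04\pm0.14$. For a single term $t^p$ this ratio is $0.3^{\,p-p_1}$, so
$p=-0.02\pm0.11$. Such a distortion would have to be nearly logarithmic in $t$.

One example is a constant offset $\varepsilon$ in $1/C$, for which
$g=-\varepsilon C^2$. The dominant part not annihilated by $L$ is
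$-\varepsilon(A/\alpha)^2t^{2p_1}$, and Eq.~(\ref{power}) gives
$b=-9.7\,\varepsilon$. The discrepancy corresponds to
$\varepsilon=-2.6\times10^{-4}$ mole K/J. A constraint on the volume or the
impurity content\cite{Fisher} lowers the specific heat and so has the opposite
sign. A surface term that lowers the specific heat also acts in the wrong
direction, for any weights, because $Q(p)>0$ when $p<0$. We have found no
mechanism with the required sign and size.

\section{CONCLUSION}

We have expressed the bias of the fitted exponent as a positive average and
calibrated that average for the flight experiment. The omitted corrections to
scaling are much more important than was supposed. Combining two fitting
ranges reduces their possible effect tenfold and gives Eq.~(\ref{result}),
subject to the amplitude limits (\ref{allow}) and the tested description of
the weights.

The conflict with theory is weaker than the commonly quoted $8\sigma$, but
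corrections to scaling of ordinary size do not remove it. A future experiment
should include a direct test for errors that vary slowly with $\ln t$, such as
an apparent temperature step containing a part proportional to the pulse
energy.

\end{document}
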